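\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\bU}{\overline{\mathcal{U}}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

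\title[A uniform proof of integral cluster structures]{A uniform proof of the integral cluster structure on quantized coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply-connected complex simple algebraic group. Oya, Qin and Yakimov proved that the $\Z[q^{\pm1/2}]$-form of the quantized coordinate ring of $G$ is an upper quantum cluster algebra. They also proved that it is a quantum cluster algebra, provided that type $F_4$ is excluded and the scalars are extended in types $G_2$ and $E_8$. We give a short proof that treats all types together and needs none of these restrictions. It works over every commutative ring. The main step shows, by an induction on weights and a pigeonhole argument, that the generalized quantum minors generate the integral form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
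Canonical bases are bases of integral forms. To study them with cluster algebras \cite{FZ} and their quantizations \cite{BZ}, one therefore needs cluster structures defined over $\AAA:=\Z[q^{\pm1/2}]$, and not just over $\KK:=\mathbb{Q}(q^{1/2})$.

Let $G$ be a connected, simply-connected complex simple algebraic group, with quantized coordinate ring $R_q[G]$. Berenstein and Zelevinsky \cite{BZ} attached a quantum seed $\sd$ to each reduced word of $(w_0,w_0)$. We call these the \emph{BZ seeds}, and write $\bA(\sd)\subseteq\bU(\sd)$ for the quantum cluster algebra and the upper quantum cluster algebra with non-inverted frozen variables. Building on \cite{GY20}, Qin and Yakimov \cite{QY} showed that the BZ seeds are mutation equivalent and that $R_q[G]=\bU(\sd)$ over the field of rational functions. Oya \cite{Oya} proved that $\mathbb{C}[G]$ is a cluster algebra outside type $F_4$, by showing that it is generated by generalized minors.

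The main theorem of Oya, Qin and Yakimov \cite[Theorem A]{OQY} states that $R_q[G]_\AAA=\bU(\sd)_\AAA$ for every $G$, and that $R_q[G]_{\AAA'}=\bA(\sd)_{\AAA'}$ outside type $F_4$. Here $\AAA'$ is $\KK$ in type $E_8$, $\AAA[(q^2+1)^{-1}]$ in type $G_2$, and $\AAA$ otherwise. Dey \cite{Dey} extended their $E_8$ argument to one that covers $G_2$, $F_4$ and $E_8$ over $\KK$. Desmet and Dey \cite{DD} settled the classical $F_4$ case over $\mathbb{C}$ and left its integral version open.

\subsection{Integral results}
We prove the following statement, which contains \cite[Theorem A]{OQY}.

\begin{thmintro}[see Theorem \ref{thm:main}]\label{ti:A}
For every $G$ and every BZ seed $\sd$,
\[
R_q[G]_\AAA=\bA(\sd)_\AAA=\bU(\sd)_\AAA .
\]
The same equalities hold over every ring between $\AAA$ and $\KK$.
\end{thmintro}

As in \cite{Oya,OQY}, the inclusion of $R_q[G]_\AAA$ in the cluster algebra comes from a generation theorem.

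\begin{thmintro}[= Theorem \ref{thm:gen}]\label{ti:B}
For every $G$, the $\AAA$-algebra $R_q[G]_\AAA$ is generated by the generalized quantum minors.
\end{thmintro}

The earlier proofs choose a small faithful module in each type and eliminate its zero weight matrix coefficients. In the quantum case this takes explicit computations or $R$-matrix identities, and it introduces denominators. We use large modules instead. It suffices to treat the matrix coefficients of the highest and lowest weight vectors of $V(\nu+n\rho)$ for $n\gg0$. Those whose weight is close to a vertex of the weight polytope are handled by induction on the distance to the vertex (Proposition \ref{prop:local}). By the pigeonhole principle, all the others are sums of products of these (Proposition \ref{prop:global}). The type of $G$ enters only through an elementary lemma on roots.

Having Theorem \ref{ti:B} in all types also shortens the proof for the upper cluster algebra, since the integral Laurent property of $R_q[G]_\AAA$ becomes automatic. This replaces the part of \cite{OQY} that rests on the integral cluster structures of \cite{GY21}, on the absence of zero divisors modulo primes of $\AAA$, and on localization at prime elements.

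\subsection{Results over commutative rings}
The same argument applies after any base change.

\begin{thmintro}[= Theorem \ref{thm:main}]\label{ti:C}
Let $\kk$ be a commutative unital ring with a chosen unit $q^{1/2}$. For every $G$ and every BZ seed $\sd$, we have $R_q[G]_\kk\simeq\bA(\sd)_\kk=\bU(\sd)_\kk$.
\end{thmintro}

For $q^{1/2}=1$ these are the cluster algebras of the classical seeds of \cite{BFZ}. So Theorem \ref{ti:C} also contains \cite[Theorems C and D]{OQY}.

From cluster theory we quote two results, both also used in \cite{OQY}: the Laurent phenomenon and the mutation equivalence of the BZ seeds. Our other inputs are standard facts on quantum groups and Hopf actions. We use no result proved in \cite{OQY,Dey,DD}, and we do not assume the equality $R_q[G]=\bU(\sd)$ of \cite{QY}.

Several ideas are borrowed. Section \ref{sec:gen} is guided by Joseph's covering of the quantum flag variety by translates of the big cell \cite{Jos93}. Lemma \ref{lem:ordered} is a weak form of standard monomial theory, cf.~\cite{Lit,CL}. Double words adapted to a Chevalley generator, which appear in Proposition \ref{prop:upper}, are used by Fei and Liu \cite[Section 11]{FL} in their study of global bases.

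\subsection{Conventions}
The symbol $\doteq$ means equality up to a unit of $\AAA$. A statement holds for \emph{large} $\lambda$ if it holds whenever all $\langle\lambda,\alpha_i^\vee\rangle$ are sufficiently large. A subscript $\kk$ on an $\AAA$-module denotes extension of scalars, except for the cluster algebras, which are defined in Section \ref{sec:cluster}.

\section{Preliminaries on quantized coordinate rings}

\subsection{Quantum groups}
We use the usual notation $\alpha_i$, $\varpi_i$, $\rho$, $\Phi^+$, $P$, $P^+$, $Q^+$, $W$, $w_0$ for the root data of $\g=\operatorname{Lie}G$, and order $P$ by means of $Q^+$. Short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Put
\[
N=|\Phi^+|,\qquad \lambda^*=-w_0\lambda,\qquad \Phi_w=\{\alpha\in\Phi^+\mid w\alpha<0\}.
\]
The $\KK$-algebra $U_q(\g)$ has generators $E_i,F_i,K_i^{\pm1}$, antipode $S$, and coproduct
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
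\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i .
\]
Let $U$ be the Hopf $\AAA$-subalgebra generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(n)}$, $F_i^{(n)}$. Let $U^+$ and $U^-$ be generated by the $E_i^{(n)}$ and the $F_i^{(n)}$, respectively. All $U_q(\g)$-modules are of type one. For a weight vector $v$ we have $Uv=U^-U^+v$.

On a finite dimensional module, the projection onto any weight space is given by an element of $U$. Indeed, for $c\in\Z$ and $t\ge0$ the algebra $U$ contains an element acting in weight $\mu$ by the $q_i$-binomial coefficient $\genfrac{[}{]}{0pt}{}{\langle\mu,\alpha_i^\vee\rangle+c}{t}$ \cite[11.1]{Jan}, and the matrix $\big(\genfrac{[}{]}{0pt}{}{s}{t}\big)_{0\le s,t\le m}$ is unitriangular.

\subsection{Modules}
For $\lambda\in P^+$, we write $V(\lambda)=U^-v_\lambda$ for the \emph{integral form} of the simple module of highest weight $\lambda$. It is $\AAA$-free with canonical basis $\BB(\lambda)$. The dual basis of $V(\lambda)^*=\Hom_\AAA(V(\lambda),\AAA)$ is written $\{b^*\}$. For $\gamma\in W\lambda$, let $v_\gamma\in\BB(\lambda)$ be the element of weight $\gamma$ and put $\xi_\gamma=v_\gamma^*$. These vectors and functionals are called \emph{extremal}. We say that a functional \emph{has weight $\mu$} if it vanishes on all weight spaces other than that of weight $\mu$, and we set $(\xi\otimes\xi')(v\otimes v')=\xi(v)\xi'(v')$. Let
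\[
j\colon V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)
\]
be the $U$-linear map with $j(v_{\lambda+\mu})=v_\lambda\otimes v_\mu$. We need three facts from Lusztig's book.

\smallskip
\noindent\textbf{(L1)} \cite[23.3.6--23.3.8, 31.2.6]{Lus}.
Let $\nu\in P$ and $n\gg0$. The $U$-module $V(n\rho)\otimes V(\nu+n\rho)$ is generated by $v_{-n\rho}\otimes v_{\nu+n\rho}$. Let $L$ be a $P$-graded $U$-submodule of a $U_q(\g)$-module, and $\kk$ a commutative $\AAA$-algebra. Suppose that $z\in L_\kk$ has weight $\nu$ and is killed by all $E_i^{(k)}$ and $F_i^{(k)}$ with $k\gg0$. Then, for all $n\gg0$, there is a $U$-linear map $V(n\rho)\otimes V(\nu+n\rho)\to L_\kk$ sending the generator to $z$.

\smallskip
\noindent\textbf{(L2)} \cite[27.1.7, 27.3.2]{Lus}.
The set $j(\BB(\lambda+\mu))$ is indexed by certain pairs $(b,b')\in\BB(\lambda)\times\BB(\mu)$, which we call \emph{standard}. The element $b\diamond b'$ indexed by $(b,b')$ satisfies
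\begin{equation}\label{eq:diamond}
b\diamond b'\in b\otimes b'+\sum_{\wt b_1<\wt b}\AAA\,b_1\otimes b_1' .
\end{equation}
In particular, $j$ is a split injection of $\AAA$-modules.

\smallskip
\noindent\textbf{(L3)} \cite[5.2.1, 5.3.4, Chapters 37 and 39]{Lus}.
The braid operators $T_i=T''_{i,1}$ give operators $T_w$ on $U_q(\g)$ and on its finite dimensional modules. They commute with module maps, send weight $\mu$ to weight $w\mu$, and satisfy $T_w(xv)=T_w(x)T_wv$. On each weight space of such a module, and hence on the whole module, $T_w^{\pm1}$ acts as an element of $U$. On a tensor product,
\[
T_i=(T_i\otimes T_i)\Big(1+\sum_{n>0}a_nF_i^{(n)}\otimes E_i^{(n)}\Big)\quad\text{with }a_n\in\AAA .
\]

For vectors $v\in M$ and $v'\in M'$ of weights $\gamma$ and $\gamma'$, induction on the length of $w$ gives
\begin{equation}\label{eq:T}
T_w(v\otimes v')\in T_wv\otimes T_wv'+\sum_\kappa M_{w(\gamma-\kappa)}\otimes M'_{w(\gamma'+\kappa)},
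\end{equation}
where $\kappa$ runs over the nonzero sums of elements of $\Phi_w$, with repetitions allowed. On functionals we define $T_w\xi:=\xi\circ T_{w^{-1}}$. Since $\Phi_{w^{-1}}=-w\Phi_w$, formula \eqref{eq:T} holds for functionals as well. In particular,
\begin{equation}\label{eq:Thw}
T_w(v\otimes v_\lambda)=T_wv\otimes T_wv_\lambda,\qquad
T_w(\xi\otimes\xi_\lambda)=T_w\xi\otimes T_w\xi_\lambda\qquad(\lambda\in P^+).
\end{equation}
As $T_w^{\pm1}$ preserves $V(\lambda)$, we have $T_wv_\gamma\doteq v_{w\gamma}$ and $T_w\xi_\gamma\doteq\xi_{w\gamma}$. Hence $j(v_{w(\lambda+\mu)})\doteq v_{w\lambda}\otimes v_{w\mu}$.

\subsection{Quantized coordinate rings}
The Hopf algebra $R_q[G]$ consists of the matrix coefficients $c(\xi,v)\colon x\mapsto\xi(xv)$ of finite dimensional $U_q(\g)$-modules, with product $c(\xi,v)c(\xi',v')=c(\xi\otimes\xi',v\otimes v')$. It is a Noetherian domain \cite[9.1.9, 9.2.2]{Jos95}. Its integral form is
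\[
R=R_q[G]_\AAA:=\{z\in R_q[G]\mid z(U)\subseteq\AAA\},
\]
and $R_q[G]_\kk:=R_\kk$. Thus $R_\KK=R_q[G]$. The \emph{generalized quantum minors}, or simply \emph{minors}, are the elements $\Delta_{\gamma,\delta}=c(\xi_\gamma,v_\delta)\in R$ with $\gamma,\delta\in W\lambda$ and $\lambda\in P^+$.

The rule $x\cdot c(\xi,v)=c(\xi,xv)$ makes $R$ a $U$-module algebra. Since the weight projections come from $U$, we have a weight decomposition $R=\bigoplus_{\nu\in P}R_\nu$. The next lemma is a form of \cite[Proposition 3.3]{LusZ}.

\begin{lemma}\label{lem:cyclic}
Let $z\in R_\nu$. For all $n\gg0$ there is $\xi\in V(n\rho)^*\otimes V(\nu+n\rho)^*$ such that $z=c(\xi,v_{-n\rho}\otimes v_{\nu+n\rho})$.
\end{lemma}
\begin{proof}
Compose the map to $R$ given by (L1) with evaluation at $1\in U$.
\end{proof}

Let $\omega$ be the involution of $U_q(\g)$ that swaps $E_i$ and $F_i$ and inverts $K_i$. It reverses the coproduct. There is an $\AAA$-linear bijection $\omega_\lambda\colon V(\lambda^*)\to V(\lambda)$ with $\omega_\lambda(xv)=\omega(x)\omega_\lambda(v)$ \cite[21.1.2]{Lus}. It negates weights, and
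\begin{equation}\label{eq:omega}
c(\xi,\omega_\lambda v)\circ\omega=c(\xi\circ\omega_\lambda,v).
\end{equation}
So $z\mapsto z\circ\omega$ is an antiautomorphism of $R$ that permutes the minors up to units.

\subsection{The flag algebra and the unipotent algebra}
Let $\cC=\bigoplus_{\lambda\in P^+}V(\lambda)^*$, with product $\xi\xi'=(\xi\otimes\xi')\circ j$. By (L2), $V(\lambda)^*V(\mu)^*=V(\lambda+\mu)^*$. For $\xi\in V(\lambda)^*$ and $\xi'\in V(\mu)^*$ we have
\begin{equation}\label{eq:mult}
c(\xi\xi',v_{w(\lambda+\mu)})\doteq c(\xi,v_{w\lambda})\,c(\xi',v_{w\mu}).
\end{equation}
In particular, every minor is, up to a unit, a product of minors $\Delta_{u\varpi_i,w\varpi_i}$.

Let $\cN=\bigoplus_{\beta\in Q^+}\cN_\beta$, where $\cN_\beta=\Hom_\AAA(U^-_{-\beta},\AAA)$. Its product is dual to $\Delta$, after extending functionals by $\phi(yK)=\phi(y)$ for $y\in U^-$ and monomials $K$ in the $K_i^{\pm1}$. For $\xi\in V(\lambda)^*$ define $\res\xi\in\cN$ by $y\mapsto\xi(yv_\lambda)$. Then $\res(\xi\xi')\doteq\res(\xi)\res(\xi')$ for weight functionals. For fixed $\beta$ and large $\lambda$, the map $\res$ is a bijection from the weight $\lambda-\beta$ part of $V(\lambda)^*$ onto $\cN_\beta$.

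\smallskip
\noindent\textbf{(PBW)} \cite[41.1]{Lus}, \cite[6.12, 8.28--8.30]{Jan}.
Given a reduced word $(i_1,\dots,i_N)$ of $w_0$, put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$. The monomials $F_{\beta_N}^{(a_N)}\cdots F_{\beta_1}^{(a_1)}$ form an $\AAA$-basis of $U^-$. Up to units, the dual basis of $\cN$ consists of the monomials $\phi_1^{a_1}\cdots\phi_N^{a_N}$, where $\phi_k$ is the element dual to $F_{\beta_k}$.

\section{Cluster algebras of the Berenstein--Zelevinsky seeds}\label{sec:cluster}

Let $\cF$ be the skew field of fractions of $R_q[G]$. Take a reduced word $(i_1,\dots,i_{2N})$ of $(w_0,w_0)\in W\times W$, with negative letters for the first factor and positive letters for the second. Let $(u_{\le k},w_{\le k})$ be the product of its first $k$ letters. The variables of the corresponding BZ seed are the minors $\Delta_{\varpi_i,w_0\varpi_i}$ and
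\begin{equation}\label{eq:BZ}
x_k=\Delta_{\gamma_k,\delta_k},\qquad
\gamma_k=u_{\le k}\varpi_{|i_k|},\quad \delta_k=w_0w_{\le k}\varpi_{|i_k|}\qquad(1\le k\le 2N).
\end{equation}
The unfrozen ones are the $x_k$ such that $|i_l|=|i_k|$ for some $l>k$. We will not need the exchange matrix.

\begin{theorem}[{\cite{BZ}, \cite[Theorem A]{QY}}]\label{thm:seeds}
The BZ seeds are quantum seeds in $\cF$. Up to relabeling, any two of them are related by a sequence of mutations.
\end{theorem}

Every element of $W\times W$ is represented by a prefix of some reduced word of $(w_0,w_0)$. Hence each $\Delta_{u\varpi_i,w\varpi_i}$ occurs in some BZ seed and is a cluster variable.

Fix a BZ seed $\sd$. Let $\cT\subset\cF$ be the quantum torus generated over $\AAA$ by the variables of $\sd$ and their inverses. By the Laurent phenomenon (\cite[Corollary 5.2]{BZ}, \cite[Section 2.1]{QY}), each cluster variable is a Laurent polynomial over $\AAA$ in the variables of any seed, with no negative powers of frozen variables. In particular it lies in $\cT$.

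For a commutative $\AAA$-algebra $\kk$ we use the definitions of \cite[Section 3.2]{OQY}. The algebra $\bA(\sd)_\kk$ is the $\kk$-subalgebra of $\cT_\kk$ generated by the images of the cluster variables. An element $z\in\cT_\kk$ belongs to $\bU(\sd)_\kk$ if, for every seed $\mathbf t$ mutation equivalent to $\sd$, there is a monomial $a$ in the unfrozen variables of $\mathbf t$ such that $az$ is a polynomial over $\kk$ in the variables of $\mathbf t$. For $\AAA\subseteq\kk\subseteq\KK$ these are the usual definitions. The Laurent phenomenon gives $\bA(\sd)_\kk\subseteq\bU(\sd)_\kk$.

\section{Generators of the integral form of $R_q[G]$}\label{sec:gen}

\subsection{Main result}
Let $R'\subseteq R$ be the $\AAA$-subalgebra generated by the minors.

\begin{theorem}\label{thm:gen}
We have $R'=R$.
\end{theorem}

The proof takes place in the flag algebra. Put
\[
\cC'=\bigoplus_{\lambda\in P^+}\{\xi\in V(\lambda)^*\mid c(\xi,v_\lambda)\in R'\text{ and }c(\xi,v_{w_0\lambda})\in R'\}.
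\]
By \eqref{eq:mult} this is a subalgebra of $\cC$, and it contains the extremal functionals. We will show that it contains $V(\nu+n\rho)^*$ for $n\gg0$.

Let $\cC_w(\lambda,\beta)$ be the part of $V(\lambda)^*$ of weight $w(\lambda-\beta)$. It is zero unless $\beta\in Q^+$, and
\[
T_w\cC_e(\lambda,\beta)=\cC_w(\lambda,\beta),\qquad
\cC_w(\lambda,\beta)\,\cC_w(\lambda',\beta')\subseteq\cC_w(\lambda+\lambda',\beta+\beta').
\]

\subsection{Weights near a vertex}

\begin{lemma}\label{lem:root}
For each $\beta\in\Phi^+$ there are an index $i$ and $\gamma\in\{\varpi_i,s_i\varpi_i\}$ such that $\langle\gamma,\beta^\vee\rangle=1$.
\end{lemma}
\begin{proof}
Passing to the irreducible subsystem spanned by the support of $\beta$, we may assume that $\langle\varpi_i,\beta^\vee\rangle>0$ for all $i$. If some $\varpi_i$ is minuscule, take $\gamma=\varpi_i$. Otherwise the type is $G_2$, $F_4$ or $E_8$, and the highest short root is a fundamental weight $\varpi_i$ with $\alpha_i$ short. A short root pairs to at most $1$ with every coroot but its own, so $\gamma=\varpi_i$ works unless $\beta=\varpi_i$. In that case $\langle\alpha_i,\beta^\vee\rangle=\langle\beta,\alpha_i^\vee\rangle=1$, and $\langle s_i\varpi_i,\beta^\vee\rangle=2-1=1$.
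\end{proof}

This provides a substitute for each dual PBW generator.

\begin{lemma}\label{lem:zeta}
Let $F_\beta$ be a root vector as in \textup{(PBW)}. There are $\lambda_0\in P^+$ and $\zeta\in\cC_e(\lambda_0,\beta)$ such that $(\res\zeta)(F_\beta)\doteq1$ and $T_w\zeta\in\cC'$ for all $w\in W$.
\end{lemma}
\begin{proof}
Take $i$ and $\gamma$ from Lemma \ref{lem:root}, and put $\delta=s_\beta\gamma=\gamma-\beta$. Write $F_\beta=T_u(F_l)$ with $\beta=u\alpha_l$. Since $\langle u^{-1}\gamma,\alpha_l^\vee\rangle=1$, we have $F_lv_{u^{-1}\gamma}\doteq v_{u^{-1}\delta}$. Applying $T_u$ gives $F_\beta v_\gamma\doteq v_\delta$. So if $\gamma=\varpi_i$, we can take $\lambda_0=\varpi_i$ and $\zeta=\xi_\delta$.

If $\gamma=s_i\varpi_i$, put $\lambda_0=2\varpi_i-\alpha_i$. The vector $v_\gamma\otimes v_{\varpi_i}-q_i^{-1}v_{\varpi_i}\otimes v_\gamma$ is killed by all $E_k$, so it is the image of $v_{\lambda_0}$ under a $U$-linear map $h\colon V(\lambda_0)\to V(\varpi_i)^{\otimes2}$. Let $\zeta=(\xi_\delta\otimes\xi_{\varpi_i})\circ h$. Since $\Delta(F_\beta)$ is $F_\beta\otimes K$, with $K$ a monomial in the $K_k^{-1}$, plus terms that lower the weight of the second factor, we get
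\[
\zeta(F_\beta v_{\lambda_0})\doteq\xi_\delta(F_\beta v_\gamma)\doteq1 .
\]
By \eqref{eq:Thw}, $c(T_w\zeta,v_{w'\lambda_0})\doteq c(\xi_{w\delta}\otimes\xi_{w\varpi_i},h(v_{w'\lambda_0}))$ for all $w,w'\in W$. The weight $w'\lambda_0$ part of $V(\varpi_i)^{\otimes2}$ is spanned by $v_{w'\gamma}\otimes v_{w'\varpi_i}$ and $v_{w'\varpi_i}\otimes v_{w'\gamma}$. So this matrix coefficient is an $\AAA$-combination of two products of minors.
\end{proof}

\begin{proposition}\label{prop:local}
Let $w\in W$ and $\beta\in Q^+$. Then $\cC_w(\lambda,\beta)\subseteq\cC'$ for large $\lambda$.
\end{proposition}
\begin{proof}
We use induction on the height of $\beta$, for all $w$ at once. For $\beta=0$ the space is spanned by $\xi_{w\lambda}$. Let $\beta\ne0$. By \eqref{eq:omega}, the statements for $(w,\beta)$ and for $(ww_0,\beta^*)$ are equivalent. Since $ww_0\beta^*=-w\beta$, we may assume that $w\beta\notin-Q^+$.

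In (PBW), choose a word that begins with a reduced word of $w^{-1}$, so that the roots in $\Phi_w$ come first. As $\beta$ is not a sum of elements of $\Phi_w$, the last factor of any monomial $\phi_1^{a_1}\cdots\phi_N^{a_N}\in\cN_\beta$ corresponds to a root outside $\Phi_w$. A monomial with only one factor occurs only if $\beta$ is a root, and then it can be replaced in the basis by $\res\zeta$, with $\zeta$ from Lemma \ref{lem:zeta}. Hence
\[
\cN_\beta=\AAA\res\zeta+\sum_\alpha\cN_{\beta-\alpha}\,\cN_\alpha ,
\]
where $\alpha$ runs over the roots in $\Phi^+\setminus\Phi_w$ with $\alpha<\beta$. The first summand is omitted if $\beta$ is not a root. Write $\lambda=\mu+\mu'$ with $\mu$ and $\mu'$ large. Since $\res$ is bijective on all the weight spaces involved,
\[
\cC_e(\lambda,\beta)=\AAA\,\zeta\xi_{\lambda-\lambda_0}+\sum_\alpha\cC_e(\mu,\beta-\alpha)\,\cC_e(\mu',\alpha).
\]
Now apply $T_w$. By \eqref{eq:Thw}, $T_w(\zeta\xi_{\lambda-\lambda_0})\doteq(T_w\zeta)\,\xi_{w(\lambda-\lambda_0)}\in\cC'$. By \eqref{eq:T}, the summand indexed by $\alpha$ is mapped into
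\[
\sum_\kappa\cC_w(\mu,\beta-\alpha+\kappa)\,\cC_w(\mu',\alpha-\kappa),
\]
where $\kappa$ is zero or a sum of elements of $\Phi_w$. Here $\beta-\alpha+\kappa>0$, and $\alpha-\kappa\ne0$ because $w\kappa\le0<w\alpha$. So in each nonzero term, $\beta-\alpha+\kappa$ and $\alpha-\kappa$ are nonzero elements of $Q^+$ with sum $\beta$. Both factors lie in $\cC'$ by induction.
\end{proof}

\subsection{Arbitrary weights}
List the dual canonical basis of $V(\rho)^*$ as $\eta_1,\dots,\eta_m$, so that the heights of the weights are weakly decreasing. Call a monomial $\eta_1^{a_1}\cdots\eta_m^{a_m}$ \emph{admissible} if $a_k\le1$ whenever $\eta_k$ is not extremal.

\begin{lemma}\label{lem:ordered}
The admissible monomials of degree $n$ span $V(n\rho)^*$ over $\AAA$.
\end{lemma}
\begin{proof}
The module $V(n\rho)^*$ is spanned by the products $b_1^*\cdots b_n^*$ with $b_k\in\BB(\rho)$. By the unitriangularity in \eqref{eq:diamond}, if $(b_k,b_{k+1})$ is not standard, then $b_k^*b_{k+1}^*$ is an $\AAA$-combination of products $b^*b'^*$ with $(b,b')$ standard and $\wt b>\wt b_k$. This substitution increases the sequence of heights of the $\wt b_k$ lexicographically. So the products in which all adjacent pairs are standard already span. It remains to show that a standard pair $(b,b')$ has $\wt b'<\wt b$, unless $b=b'$ is extremal.

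Define a map $\sigma$ on $V(\rho)^{\otimes2}$, semilinear for $q^{1/2}\mapsto q^{-1/2}$, by
\[
\sigma(b\otimes b')=q^{(\wt b,\wt b')-(\rho,\rho)}\,b'\otimes b\qquad(b,b'\in\BB(\rho)).
\]
The bar involution of $V(\rho)$ fixes $\BB(\rho)$ and commutes with $F_i$. Hence both $\sigma F_i(b\otimes b')$ and $F_i\sigma(b\otimes b')$ equal
\[
q^{(\wt b,\wt b')-(\rho,\rho)}\big(q^{-(\alpha_i,\wt b)}F_ib'\otimes b+b'\otimes F_ib\big).
\]
As $\sigma$ also fixes $v_\rho\otimes v_\rho$, it restricts to the bar involution of $j(V(2\rho))$. So it fixes $b\diamond b'$ for every standard pair. Therefore $b'\otimes b$ occurs in $b\diamond b'$ with coefficient $q^{(\wt b,\wt b')-(\rho,\rho)}$. By \eqref{eq:diamond}, either $\wt b'<\wt b$, or $b'=b$ and this coefficient is $1$. In the second case $\wt b$ has the same length as $\rho$, so $b$ is extremal.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\nu\in P$. Then $V(\nu+n\rho)^*\subseteq\cC'$ for all $n\gg0$.
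\end{proposition}
\begin{proof}
We may assume that $\nu\in P^+$, so that $V(\nu+n\rho)^*=V(\nu)^*V(n\rho)^*$. Fix $b\in\BB(\nu)$. By Lemma \ref{lem:ordered}, it suffices to show that $b^*\eta_1^{a_1}\cdots\eta_m^{a_m}\in\cC'$ for all but finitely many admissible monomials.

Suppose that there is an infinite sequence of distinct exceptions. After passing to a subsequence, each exponent $a_k$ is constant or tends to infinity. At least one tends to infinity, and this can happen only when $\eta_k$ is extremal. So the exceptions in the subsequence have the form
\[
\big(f_0\,\xi_{w_1\rho}^{\,n_1}f_1\big)\big(\xi_{w_2\rho}^{\,n_2}f_2\big)\cdots\big(\xi_{w_t\rho}^{\,n_t}f_t\big),
\]
with fixed $t\ge1$, fixed $w_l\in W$, fixed weight functionals $f_l$, and $n_1,\dots,n_t\to\infty$. The $l$-th bracket lies in $\cC_{w_l}(\lambda_l+n_l\rho,\beta_l)$ for some fixed $\lambda_l\in P^+$ and $\beta_l\in Q^+$. By Proposition \ref{prop:local}, all brackets eventually lie in the algebra $\cC'$. This is a contradiction.
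\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $z\in R_\nu$ and $n\gg0$. By Lemma \ref{lem:cyclic}, $z$ is a sum of products $c(\xi,v_{-n\rho})\,c(\xi',v_{\nu+n\rho})$ with $\xi\in V(n\rho)^*$ and $\xi'\in V(\nu+n\rho)^*$. Both factors lie in $R'$ by Proposition \ref{prop:global}.
\end{proof}

\section{Cluster and upper cluster algebra structures on $R_q[G]$}

\subsection{Main result}
By Theorem \ref{thm:gen} and Section \ref{sec:cluster}, the algebra $R$ is generated by cluster variables. So $R\subseteq\bA(\sd)_\AAA\subseteq\cT$.

\begin{theorem}\label{thm:main}
For every commutative $\AAA$-algebra $\kk$, the map $R_\kk\to\cT_\kk$ is injective, and its image equals both $\bA(\sd)_\kk$ and $\bU(\sd)_\kk$.
\end{theorem}

\subsection{Cancellation of minors}

\begin{lemma}\label{lem:regular}
Left and right multiplication by a minor are injective on $R_\kk$.
\end{lemma}
\begin{proof}
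By \eqref{eq:omega} it suffices to treat right multiplication by $\Delta_{u\mu,w\mu}$, where $\mu\in P^+$. Consider $\theta\colon c(\xi,v)\mapsto c(T_u\xi,T_wv)$. By (L3), on the matrix coefficients of any given module, $\theta$ and its inverse have the form $z\mapsto z(a\,\cdot\,b)$ with $a,b\in U$. So $\theta$ is a well defined $\AAA$-linear automorphism of $R$. By \eqref{eq:Thw}, $\theta(z\Delta_{\mu,\mu})\doteq\theta(z)\Delta_{u\mu,w\mu}$, with a unit independent of $z$. This reduces the claim to the minor $\Delta_{\mu,\mu}$.

For $y\in U^-_{-\beta}$ and $x\in U^+$, the coproduct formulas give
\[
(z\Delta_{\mu,\mu})(yx)=q^{-(\beta,\mu)}z(yx).
\]
Suppose that $z\in R_\kk$ and $z\Delta_{\mu,\mu}=0$. We may assume that $z$ is homogeneous. By Lemma \ref{lem:cyclic}, $z=c(\xi,v)$, where the weight vector $v$ generates a $U$-module $L$ that is free of finite rank over $\AAA$, and $\xi\in\Hom_\AAA(L,\kk)$. The displayed formula shows that $\xi$ vanishes on $U^-U^+v=L$. So $z=0$.
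\end{proof}

The torus $\cT$ is the directed union of the modules $a^{-1}R$, and also of the modules $Ra^{-1}$, where $a$ runs over the monomials in the variables of $\sd$. Tensor products commute with direct limits. So Lemma \ref{lem:regular} shows that $R_\kk\to\cT_\kk$ is injective, and that left multiplication by any minor is injective on $\cT_\kk$. From now on we regard $R_\kk$ as a subalgebra of $\cT_\kk$.

\subsection{The upper cluster algebra}
The action of a Hopf algebra on a Noetherian domain extends to its skew field of fractions \cite[Theorem 2.2]{SV}. Thus $\cF$ is a $U_q(\g)$-module algebra. For $X\in\{E_i,F_i\}$ and weight vectors $a,z$, the Leibniz rule reads
\begin{equation}\label{eq:Leibniz}
X^{(n)}(az)=\sum_{k=0}^nq^{e_k}\,(X^{(k)}a)(X^{(n-k)}z)\quad\text{for some }e_k\in\Z .
\end{equation}
Given a Laurent monomial $z\in\cT$, take a monomial $a$ with $az\in R$. Then \eqref{eq:Leibniz} shows, by induction on $n$, that $X^{(n)}z\in\cT$. So $\cT$ and $\cT_\kk$ are $P$-graded $U$-module algebras.

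\begin{proposition}\label{prop:upper}
We have $\bU(\sd)_\kk\subseteq R_\kk$.
\end{proposition}
\begin{proof}
Each $X\in\{E_i,F_i\}$ kills all unfrozen variables of some BZ seed. For $X=E_i$, take a word beginning with the positive letter $i^*$, where $\alpha_{i^*}=\alpha_i^*$. Then each $w_{\le k}$ in \eqref{eq:BZ} has a reduced word beginning with $i^*$, so $\langle\delta_k,\alpha_i^\vee\rangle\ge0$ and $E_iv_{\delta_k}=0$. For $X=F_i$, take a word ending with the positive letter $i$. Then for $k<2N$ the element $w_0w_{\le k}$ has a reduced word beginning with $i$, so $\langle\delta_k,\alpha_i^\vee\rangle\le0$ and $F_iv_{\delta_k}=0$.

Let $z$ be a homogeneous component of an element of $\bU(\sd)_\kk$. By Theorem \ref{thm:seeds}, for each $X$ there is a product of minors $a_X$ with $Xa_X=0$ and $a_Xz\in R_\kk$. By \eqref{eq:Leibniz},
\[
a_X\,X^{(n)}z\doteq X^{(n)}(a_Xz)=0\quad\text{for }n\gg0,
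\]
so $X^{(n)}z=0$ for $n\gg0$. By (L1), $M=Uz$ is a finitely generated $\AAA$-module. Hence the left ideal
\[
J=\{a\in R\mid aM\subseteq R_\kk\}
\]
of $R$ contains a monomial $a$ in the variables of $\sd$. The ideal $J$ is $U$-stable, because $(xa')m=\sum x_{(1)}\big(a'\,(S(x_{(2)})m)\big)$ for $x\in U$, $a'\in J$ and $m\in M$.

We finish with the usual argument that such an ideal of a Hopf algebra contains $1$. Write $a=c(\xi,v)$ as in Lemma \ref{lem:cyclic}, and let $\{e_k\}$ be an $\AAA$-basis of $L=Uv$. Then $c(\xi,e_k)\in Ua\subseteq J$. The antipode of $R_q[G]$ and its inverse preserve $R$, so for every $v'\in L$,
\[
\xi(v')\cdot1=\sum_kS^{-1}\big(c(e_k^*,v')\big)\,c(\xi,e_k)\in J .
\]
If $\xi(L)$ were contained in a maximal ideal $\mathfrak m$ of $\AAA$, then $a$ would vanish in the nonzero ring $R/\mathfrak mR$, contrary to Lemma \ref{lem:regular}. So $\xi(L)=\AAA$. Hence $1\in J$ and $z\in R_\kk$.
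\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Injectivity was shown after Lemma \ref{lem:regular}. Theorem \ref{thm:gen}, the Laurent phenomenon and Proposition \ref{prop:upper} give, in this order, the inclusions
\[
R_\kk\subseteq\bA(\sd)_\kk\subseteq\bU(\sd)_\kk\subseteq R_\kk .\qedhere
\]
\end{proof}

Theorem \ref{ti:A} is the case $\AAA\subseteq\kk\subseteq\KK$.

\begin{remark}
The proof in \cite{OQY} starts from the equality $R_\KK=\bU(\sd)_\KK$ of \cite[Theorem B]{QY}. A reader who grants it can skip Section 5.3 and still obtain \cite[Theorem A]{OQY}. Indeed, let $z\in\bU(\sd)_\AAA$. Then $pz\in R$ for some nonzero $p\in\AAA$. Since $R/pR\to\cT/p\cT$ is injective, $pz\in pR$, and so $z\in R$.
\end{remark}

\end{document}
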